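\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}{Corollary}[ltheorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Failure of sparse domination for non-product dilations]{The failure of sparse domination for Zygmund dilations and all non-product dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that maximal functions and singular integrals invariant under the Zygmund dilations satisfy no $(r,s)$ sparse bound over Zygmund rectangles outside the trivial range $1/r+1/s\leq 1$. The same holds for every group of diagonal dilations which is not a product of one-parameter groups, and for every non-degenerate operator commuting with it and with translations. We apply this to pointwise bounds and to maximal functions along surfaces, and we show that some non-trivial bounds survive for indicator functions.
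\end{abstract}

\maketitle

\section{Introduction}

Many operators in harmonic analysis are controlled by sums of averages over an almost disjoint family of sets. A collection $\mathcal{S}$ of rectangles in $\R^d$, always with sides parallel to the axes, is \emph{$\eta$-sparse} if there are pairwise disjoint measurable sets $E(R)\subset R$ with $|E(R)|\geq\eta|R|$. For $1\leq r,s<\infty$ put
\[
\Lambda^{r,s}_{\mathcal{S}}(f,g)=\sum_{R\in\mathcal{S}}|R|\,\langle f\rangle_{r,R}\langle g\rangle_{s,R},
\qquad
\langle f\rangle_{r,R}=\Bigl(\frac1{|R|}\int_R|f|^r\Bigr)^{1/r}.
\]
An operator $T$ has an \emph{$(r,s)$ sparse bound over} a class of rectangles $\mathcal{B}$ if there are $C,\eta>0$ such that
\begin{equation}\label{eq:sparse}
\int|Tf|\,|g|\leq C\sup_{\mathcal{S}}\Lambda^{r,s}_{\mathcal{S}}(f,g)
\end{equation}
for all $f,g$ in the space $L^\infty_c$ of bounded, compactly supported functions. The supremum runs over the $\eta$-sparse collections $\mathcal{S}\subset\mathcal{B}$. For linear $T$ one may equivalently put $|\langle Tf,g\rangle|$ on the left. When $1/r+1/s\leq1$, estimate \eqref{eq:sparse} follows from $L^r$ boundedness by taking a single rectangle containing both supports. The range of interest is therefore $1/r+1/s>1$.

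For one-parameter dilations such bounds are the rule. Calder\'on--Zygmund operators satisfy them with $r=s=1$; see \cite{Ler,LN} and the references there. Larger exponents accommodate operators without integral kernels \cite{BFP}, spherical maximal functions \cite{Lac}, and singular Radon transforms \cite{CO,Hu1}, once cubes are replaced by the sets adapted to the operator. A general theory is developed in \cite{BRS}.

Less is known with several parameters. Barron and Pipher \cite{BP} obtained sparse bounds for bi-parameter operators in which square functions appear inside the averages. Barron, Conde-Alonso, Ou and Rey \cite{BCOR} proved that the strong maximal function has no $(1,1)$ sparse bound over rectangles; see also \cite{Hu2} on the bi-parameter Hilbert transform. The theorem of \cite{BCOR}, which is the closest precedent for ours, concerns $L^1$ averages. It leaves open whether a multi-parameter theory can be recovered by raising the exponents.

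The natural setting for this question is that of Ricci and Stein \cite{RS}. Given a linear subspace $V\subset\R^d$, consider the dilations
\[
\delta_u(x)=(2^{u_1}x_1,\dots,2^{u_d}x_d),\qquad u\in V,
\]
and the class $\mathcal{R}_V$ of rectangles whose side lengths are $2^{u_1},\dots,2^{u_d}$ for some $u\in V$. We say that $V$ is of \emph{product type} if it is spanned by nonnegative vectors with pairwise disjoint supports. This means that the variables split into blocks, with an independent one-parameter group acting on each block.

The basic example which is not of product type is $V=\{u\in\R^3:u_3=u_1+u_2\}$. It gives the \emph{Zygmund dilations} $(ax_1,bx_2,abx_3)$ and the \emph{Zygmund rectangles}. The associated maximal function was studied by C\'ordoba \cite{Cor}, and R.~Fefferman \cite{Fef} showed that it is bounded on $L^p(w)$ for every weight satisfying the $A_p$ condition on Zygmund rectangles. Fefferman and Pipher \cite{FP} proved the same for the corresponding multipliers, and Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} obtained a dyadic representation theorem. Thus the results which usually accompany sparse domination are available here. As far as we know, it has remained open whether these operators have any sparse bound over Zygmund rectangles with $1/r+1/s>1$.

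Our main result says that they do not, and that the same happens for every group which is not of product type.

\begin{ltheorem}\label{thm:A}
Suppose that $V$ is not of product type, and let $T$ be a non-degenerate, $V$-invariant sublinear operator. If $1/r+1/s>1$, then $T$ has no $(r,s)$ sparse bound over $\mathcal{R}_V$.
\end{ltheorem}

The hypotheses are made precise in the next section. Invariance means that $T$ commutes with translations and with a lattice of the dilations $\delta_u$. For a convolution operator, non-degeneracy means that the kernel is not supported in the union of the coordinate hyperplanes. No size, smoothness or cancellation condition is needed. The theorem covers the maximal function over $\mathcal{R}_V$ and, in the Zygmund case, the singular integral of Nagel and Wainger \cite{NW}, whose kernel is
\[
\frac{\operatorname{sgn}(x_1x_2)}{x_1^2x_2^2+x_3^2}.
\]

As a first consequence we get the exact set of sparse exponents.

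\begin{lcorollary}\label{cor:A1}
Let $V$ and $T$ be as in Theorem \ref{thm:A}. Assume also that $V$ contains a vector with positive entries and that $T$ is bounded on $L^p(\R^d)$ for all $1<p<\infty$. Then $T$ has an $(r,s)$ sparse bound over $\mathcal{R}_V$ if and only if $1/r+1/s\leq1$. This applies in particular to the Zygmund maximal function.
\end{lcorollary}

The Zygmund maximal function therefore satisfies all the Muckenhoupt estimates of its basis, but only the trivial sparse bounds. Pointwise domination is also excluded, however large the exponent.

\begin{lcorollary}\label{cor:A2}
Let $V$ and $T$ be as in Theorem \ref{thm:A} and let $1\leq r<\infty$. There are no constants $C,\eta,m$ such that every $f\in L^\infty_c$ admits $\eta$-sparse collections $\mathcal{S}_1,\dots,\mathcal{S}_m\subset\mathcal{R}_V$ with
\[
|Tf|\leq C\sum_{l=1}^m\sum_{R\in\mathcal{S}_l}\langle f\rangle_{r,R}\one_R\quad\text{almost everywhere.}
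\]
\end{lcorollary}

Like Carleson's counterexample \cite{Car} and the one in \cite{BCOR}, our construction uses many generations of crossing rectangles with nearly the same union. It has two further ingredients. First, $f$ has height $\lambda^{-j}$ and $g$ has height $\lambda^j$ on the $j$-th generation, with $\lambda$ large. Two different generations then need to be kept apart in only one order, and for $N$ generations this can be done with sets of density about $1/N$. That density is what yields the whole range $1/r+1/s>1$. Second, if $V$ is not of product type, a rectangle of $\mathcal{R}_V$ which meets two generations in the harmful order must lie almost entirely outside the supports.

We give two applications. The first concerns the maximal function along a monomial surface $\gamma(t)=(t^{\alpha_1},\dots,t^{\alpha_d})$, where $t\in\R^k$ and the $\alpha_i$ are nonzero multi-indices:
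\[
M_\gamma f(x)=\sup_{h_1,\dots,h_k>0}\frac1{h_1\cdots h_k}\int_0^{h_1}\!\!\cdots\int_0^{h_k}|f(x-\gamma(t))|\,dt.
\]
Its dilations are given by $V_\gamma=\{(\alpha_1\cdot y,\dots,\alpha_d\cdot y):y\in\R^k\}$. Along monomial curves, curvature produces non-trivial sparse bounds, as Cladek and Ou showed for the Hilbert transform \cite{CO}. With more parameters this can fail completely.

\begin{ltheorem}\label{thm:B}
Suppose that the distinct rays spanned by $\alpha_1,\dots,\alpha_d$ are linearly dependent, as for the saddle $\gamma(t_1,t_2)=(t_1,t_2,t_1t_2)$. Then $M_\gamma$ has an $(r,s)$ sparse bound over $\mathcal{R}_{V_\gamma}$ if and only if $1/r+1/s\leq1$.
\end{ltheorem}

The second concerns indicator functions. In one parameter, sparse bounds are often proved for indicators and then extended to all functions with a small loss in the exponents, as in \cite{Lac}. Together with Theorem \ref{thm:A}, the next result shows that this extension is false for Zygmund rectangles. It also shows that the different heights in our example cannot be avoided. We write $M_{\mathcal{B}}f=\sup_{R\in\mathcal{B}}\langle f\rangle_{1,R}\one_R$.

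\begin{ltheorem}\label{thm:C}
Let $\mathcal{B}$ be any class of open rectangles in $\R^d$, and let $r>1$ and $s>d$. Then \eqref{eq:sparse} holds for $T=M_{\mathcal{B}}$, with $\eta=1/2$ and $C=C(d,r,s)$, whenever $f$ and $g$ are indicators of bounded measurable sets.
\end{ltheorem}

Theorem \ref{thm:A} makes no claim about groups of product type, and in particular none about the strong maximal function. Remark \ref{rem:product} locates the step which breaks down for them.

\section{Failure of sparse domination}

In this section we prove Theorem \ref{thm:A} and its corollaries. For a rectangle $R$ we write $R=R_1\times\dots\times R_d$ and $\ell_i(R)=|R_i|$. Logarithms are in base $2$. Throughout the section
\[
\theta=\frac1r+\frac1s>1.
\]

\begin{definition}
An operator $T$ from $L^\infty_c(\R^d)$ to measurable functions is \emph{sublinear} if $|T(f+g)|\leq|Tf|+|Tg|$ and $|T(af)|=|a||Tf|$ almost everywhere, for all scalars $a$.

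It is \emph{$V$-invariant} if there is a closed subgroup $\Gamma\subset V$, with $V/\Gamma$ compact, such that $|T(f\circ h)|=|Tf|\circ h$ almost everywhere whenever $h$ is a translation or $h=\delta_u$ with $u\in\Gamma$.

It is \emph{non-degenerate} if there are compact rectangles $A$ and $B$ with $A_i\cap B_i=\emptyset$ for every $i$, and a bounded function $\phi$ supported in $A$, such that $\int_B|T\phi|>0$.
\end{definition}

The assumption on $V$ is used through Lemma \ref{lem:algebra} in the appendix. After relabelling the coordinates, that lemma gives $c\in V^\perp$ and $v\in V$ such that
\begin{equation}\label{eq:cv}
c_1,c_2>0,\qquad c_1v_1=-1,\qquad c_2v_2=1,\qquad v_i=0\ \text{ for } i\in Z,
\end{equation}
where $Z=\{i\geq3:c_i\neq0\}$. For the Zygmund dilations, $c=(1,1,-1)$, $v=(-1,1,0)$ and $Z=\{3\}$. We will rule out sparse bounds over each of the classes
\[
\mathcal{R}^\kappa=\Bigl\{R:\ \sum_{i=1}^dc_i\log\ell_i(R)\leq\kappa\Bigr\},\qquad\kappa\in\R.
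\]
This is more than we need, since $\mathcal{R}_V\subset\mathcal{R}^0$.

Conjugating $T$ by a map $x\mapsto ax+y$ with $a>0$ preserves the three properties in the definition, and only changes the value of $\kappa$. We may therefore assume that $A,B\subset(0,1)^d$, and also that $|\phi|\leq1$. Put
\[
\tau=\min_{1\leq i\leq d}\dist(A_i+\Z,B_i+\Z)\in(0,1/2].
\]
A \emph{cell} is a rectangle $P=h_P([0,1)^d)$, where $h_P(x)=\delta_u(x+m)$ with $u\in\Gamma$ and $m\in\Z^d$.

The geometric part of the proof is the following statement, in which $T$ does not appear.

\begin{proposition}\label{prop:main}
Let $\kappa\in\R$, let $N\geq2$ be an integer and put $n=20N$. Let $I,J\subset[0,1)$ be intervals of length $1/n$, and set
\[
A'=\{x\in A:x_1\in I\},\qquad B'=\{x\in B:x_2\in J\}.
\]
There are a rectangle $Q$, a number $\lambda>1$ and pairwise disjoint finite collections of cells $\mathcal{G}_1,\dots,\mathcal{G}_N$ with the following properties.
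\begin{enumerate}
\item[(i)] The cells of each $\mathcal{G}_j$ are pairwise disjoint, and their total measure is at least $4^{-d}|Q|/2$.
\item[(ii)] Let $F_j=\bigcup_{P\in\mathcal{G}_j}h_P(A')$ and $E_j=\bigcup_{P\in\mathcal{G}_j}h_P(B')$, and define
\[
f_0=\sum_{j=1}^N\lambda^{-j}\one_{F_j},\qquad g_0=\sum_{j=1}^N\lambda^{j}\one_{E_j}.
\]
Then every $\eta$-sparse collection $\mathcal{S}\subset\mathcal{R}^\kappa$ satisfies
\[
\Lambda^{r,s}_{\mathcal{S}}(f_0,g_0)\leq C_0\,\eta^{-1}N^{-\theta}|Q|,
\]
where $C_0$ depends only on $d$, $\tau$ and $\theta$.
\end{enumerate}
\end{proposition}

We begin by constructing the cells. We then check that they fill a fixed part of $Q$, describe the rectangles which meet two generations, and estimate the sparse form.

Let $\lambda=N^{2+\theta}$, and fix $D\geq2$ so large that
\begin{equation}\label{eq:D}
N^2\lambda^N(2/D)^{(\theta-1)/2}\leq N^{-\theta}.
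\end{equation}
Next we choose $u^1,\dots,u^N\in\Gamma$ so that the lengths $\ell^j_i=2^{u^j_i}$ satisfy
\begin{align}
&|\ell^j_i-1|\leq\tau/4 &&\text{for all $j$ and all } i\in Z,\label{eq:a}\\
&\ell^k_1\leq\ell^j_1/n\quad\text{and}\quad\ell^j_2\leq\ell^k_2/n&&\text{for } j<k,\label{eq:b}\\
&c_1u^j_1+c_2u^k_2>\kappa+\|c\|_1\log(2nD/\tau)&&\text{for } j<k.\label{eq:c}
\end{align}
This is possible for the following reason. Since $V/\Gamma$ is a compact group, for every $\varepsilon>0$ there are arbitrarily large $t$ with $\dist(tv,\Gamma)<\varepsilon$. Take such numbers $t_1<\dots<t_N$, and take $u^j\in\Gamma$ with $|u^j-t_jv|<\varepsilon$. By \eqref{eq:cv}, condition \eqref{eq:a} holds if $\varepsilon$ is small. Moreover, up to errors $O(\varepsilon)$,
\[
u^j_1-u^k_1=\frac{t_k-t_j}{c_1},\qquad u^k_2-u^j_2=\frac{t_k-t_j}{c_2},\qquad c_1u^j_1+c_2u^k_2=t_k-t_j.
\]
So \eqref{eq:b} and \eqref{eq:c} hold if the gaps $t_{j+1}-t_j$ are large.

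For a large number $L$, to be fixed in Lemma \ref{lem:measure}, let $Q$ be the rectangle with $Q_i=[0,2)$ for $i\in Z$ and $Q_i=[0,L)$ for $i\notin Z$. Consider the periodic subsets of the line
\[
X_j=\ell^j_1(I+\Z),\qquad Y_j=\ell^j_2(J+\Z).
\]
A \emph{cell of generation $j$} is a cell $\delta_{u^j}([0,1)^d+m)$ with $m_i=0$ for all $i\in Z$. By \eqref{eq:b}, cells of different generations are different. We let $\mathcal{G}_j$ consist of the cells $P\subset Q$ of generation $j$ such that
\begin{equation}\label{eq:select}
\dist(P_1,X_l)\geq\frac{\ell^l_1}{n}\ \text{ for all } l<j,
\qquad
\dist(P_2,Y_l)\geq\frac{\ell^l_2}{n}\ \text{ for all } l>j.
\end{equation}
The definitions of $A'$ and $B'$ give
\begin{equation}\label{eq:slabs}
F_j\subset\{x\in Q:x_1\in X_j\},\qquad E_j\subset\{x\in Q:x_2\in Y_j\}.
\end{equation}

\begin{lemma}\label{lem:measure}
If $L$ is large enough, then \textup{(i)} holds.
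\end{lemma}

\begin{proof}
The cells of generation $j$ partition the set
\[
S_j=\{x:0\leq x_i<\ell^j_i\text{ for all }i\in Z\}.
\]
By \eqref{eq:a} we have $1/2\leq\ell^j_i\leq2$ for $i\in Z$, so $|S_j\cap Q|\geq4^{-d}|Q|$. The cells which are not contained in $Q$ cover a proportion of $S_j\cap Q$ that tends to $0$ as $L\to\infty$.

Suppose that $x$ lies in a cell of generation $j$ for which \eqref{eq:select} fails. By \eqref{eq:b}, either $\dist(x_1,X_l)\leq2\ell^l_1/n$ for some $l<j$, or $\dist(x_2,Y_l)\leq2\ell^l_2/n$ for some $l>j$. Each of these $N-1$ conditions confines $x_1$ or $x_2$ to a periodic set of density at most $5/n$. The first two sides of the rectangle $S_j\cap Q$ are $[0,L)$. Hence the proportion of $S_j\cap Q$ which is not covered by $\mathcal{G}_j$ is at most $5N/n+o(1)=1/4+o(1)$, and this is less than $1/2$ for large $L$.
\end{proof}

We fix such an $L$. Call a rectangle \emph{mixed} if it meets both $F_j$ and $E_k$ for some $j<k$, and write
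\[
\omega(R)=\frac{|R\cap Q|}{|R|}.
\]

\begin{lemma}\label{lem:mixed}
Every mixed rectangle $R\in\mathcal{R}^\kappa$ satisfies $\omega(R)\leq2/D$.
\end{lemma}

\begin{proof}
Take $y\in R\cap F_j$ and $x\in R\cap E_k$ with $j<k$. By \eqref{eq:slabs} we have $y_1\in X_j$, while $x$ lies in a cell of $\mathcal{G}_k$. Likewise $x_2\in Y_k$, while $y$ lies in a cell of $\mathcal{G}_j$. Thus \eqref{eq:select} gives
\[
\ell_1(R)\geq\ell^j_1/n,\qquad\ell_2(R)\geq\ell^k_2/n.
\]
If $i\in Z$, then $y_i\in\ell^j_iA_i$ and $x_i\in\ell^k_iB_i$. By \eqref{eq:a} these points are within $\tau/4$ of $A_i$ and $B_i$ respectively, so $\ell_i(R)\geq\tau/2$.

Suppose that $\ell_i(R)\leq D$ for every $i$ with $c_i<0$. Then
\begin{align*}
\sum_{i=1}^dc_i\log\ell_i(R)
&\geq c_1u^j_1+c_2u^k_2-(c_1+c_2)\log n-\sum_{\substack{i\in Z\\c_i>0}}c_i\log\frac2\tau-\sum_{c_i<0}|c_i|\log D\\
&\geq c_1u^j_1+c_2u^k_2-\|c\|_1\log(2nD/\tau).
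\end{align*}
By \eqref{eq:c} this exceeds $\kappa$, which contradicts $R\in\mathcal{R}^\kappa$. So there is an index $i$ with $c_i<0$ and $\ell_i(R)>D$. This index belongs to $Z$, and therefore $\omega(R)\leq|Q_i|/\ell_i(R)\leq2/D$.
\end{proof}

\begin{lemma}\label{lem:averages}
Every $R\in\mathcal{R}^\kappa$ satisfies
\[
\langle f_0\rangle_{r,R}\langle g_0\rangle_{s,R}\leq(1+\tau^{-\theta})\,N^{-\theta}\,\omega(R)^{(\theta+1)/2}.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality,
\begin{equation}\label{eq:double}
\langle f_0\rangle_{r,R}\langle g_0\rangle_{s,R}\leq\sum_{j,k=1}^N\lambda^{k-j}\Bigl(\frac{|F_j\cap R|}{|R|}\Bigr)^{1/r}\Bigl(\frac{|E_k\cap R|}{|R|}\Bigr)^{1/s}.
\end{equation}
All the sets $F_j$ and $E_k$ lie in $Q$, so the $(j,k)$ term is at most $\lambda^{k-j}\omega(R)^\theta$. If $R$ is mixed, Lemma \ref{lem:mixed} and \eqref{eq:D} bound the sum by
\[
N^2\lambda^N\omega(R)^\theta\leq N^{-\theta}\omega(R)^{(\theta+1)/2}.
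\]

Now suppose that $R$ is not mixed. The terms with $j<k$ vanish. Those with $j>k$ add up to at most $N^2\lambda^{-1}\omega(R)^\theta=N^{-\theta}\omega(R)^\theta$. At most one diagonal term is nonzero, because two such terms, with indices $j<k$, would make $R$ meet $F_j$ and $E_k$.

Assume that the $(j,j)$ term is nonzero, and let $H$ be the first side of the rectangle $R\cap Q$. It meets both $\ell^j_1(A_1+\Z)$ and $\ell^j_1(B_1+\Z)$, so $|H|\geq\tau\ell^j_1$. The set $X_j$ has period $\ell^j_1$ and measure $\ell^j_1/n$ in each period. Hence
\[
|H\cap X_j|\leq\Bigl(\frac{|H|}{\ell^j_1}+2\Bigr)\frac{\ell^j_1}{n}\leq\frac{3|H|}{\tau n}\leq\frac{|H|}{\tau N}.
\]
By \eqref{eq:slabs} this gives $|F_j\cap R|\leq(\tau N)^{-1}|R\cap Q|$. The same argument in the second variable gives $|E_j\cap R|\leq(\tau N)^{-1}|R\cap Q|$. The diagonal term is thus at most $(\tau N)^{-\theta}\omega(R)^\theta$. Since $\omega(R)^\theta\leq\omega(R)^{(\theta+1)/2}$, the lemma follows.
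\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Only (ii) remains. Let $q=(\theta+1)/2>1$, and let $M$ be the uncentered Hardy--Littlewood maximal operator on the line. For $x\in R$ we have
\[
\omega(R)=\prod_{i=1}^d\frac{|R_i\cap Q_i|}{|R_i|}\leq\prod_{i=1}^dM\one_{Q_i}(x_i).
\]
Also, $\int(M\one_H)^q=\frac{q+1}{q-1}|H|$ for every interval $H$. The sets $E(R)$ are disjoint, so
\[
\sum_{R\in\mathcal{S}}|R|\,\omega(R)^q\leq\frac1\eta\sum_{R\in\mathcal{S}}\int_{E(R)}\prod_{i=1}^d\bigl(M\one_{Q_i}(x_i)\bigr)^q\,dx\leq\frac1\eta\Bigl(\frac{q+1}{q-1}\Bigr)^d|Q|.
\]
Together with Lemma \ref{lem:averages}, this proves (ii).
\end{proof}

We can now prove Theorem \ref{thm:A} in its stronger form.

\begin{theorem}\label{thm:general}
Suppose that $V$ is not of product type, and let $T$ be a non-degenerate, $V$-invariant sublinear operator. If $1/r+1/s>1$ and $\kappa\in\R$, then $T$ has no $(r,s)$ sparse bound over $\mathcal{R}^\kappa$.
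\end{theorem}

\begin{proof}
We keep the normalization made above. Fix $0<a<\infty$ with $\int_B|T\phi|\geq a$. Given $N\geq2$, divide $[0,1)$ into $n=20N$ intervals of equal length. By sublinearity there are two of them, $I$ and $J$, possibly equal, such that $\phi'=\phi\one_{A'}$ satisfies
\[
\int_{B'}|T\phi'|\geq\frac a{n^2}.
\]
Apply Proposition \ref{prop:main} with these intervals. For each selected cell $P$ let $\phi_P=\phi'\circ h_P^{-1}$. By invariance,
\begin{equation}\label{eq:local}
\int_{h_P(B')}|T\phi_P|=|P|\int_{B'}|T\phi'|\geq\frac{a|P|}{n^2}.
\end{equation}

Let $\sigma=(\sigma_P)$ be independent uniform random signs, and define
\[
f_\sigma=\sum_{j=1}^N\lambda^{-j}\sum_{P\in\mathcal{G}_j}\sigma_P\phi_P.
\]
Then $|f_\sigma|\leq f_0$. Fix $P\in\mathcal{G}_j$, and let $\sigma'$ be obtained from $\sigma$ by changing the sign at $P$. Since $f_\sigma-f_{\sigma'}=\pm2\lambda^{-j}\phi_P$, sublinearity gives
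\[
2\lambda^{-j}|T\phi_P|\leq|Tf_\sigma|+|Tf_{\sigma'}|.
\]
The vectors $\sigma$ and $\sigma'$ have the same law, so $\mathbb{E}|Tf_\sigma|\geq\lambda^{-j}|T\phi_P|$ almost everywhere. Using \eqref{eq:local} and (i), we obtain
\[
\mathbb{E}\int|Tf_\sigma|\,g_0=\sum_{j=1}^N\lambda^j\sum_{P\in\mathcal{G}_j}\int_{h_P(B')}\mathbb{E}|Tf_\sigma|\geq\frac{a}{n^2}\cdot\frac{N4^{-d}|Q|}{2}=\frac{4^{-d}a}{800}\,\frac{|Q|}{N}.
\]
Choose signs for which the integral is at least this large. If \eqref{eq:sparse} held with constants $C$ and $\eta$, then (ii) would give
\[
\frac{4^{-d}a}{800\,N}\leq\frac{CC_0}{\eta\,N^{\theta}}.
\]
The constants do not depend on $N$, and $\theta>1$, so this is false for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A1}]
Necessity is Theorem \ref{thm:A}. Conversely, suppose that $1/r+1/s\leq1$, so that $1<r<\infty$ and $s\geq r'$. Since $V$ contains a vector with positive entries, some $R\in\mathcal{R}_V$ contains the supports of $f$ and $g$. The collection $\{R\}$ is sparse, and
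\[
\int|Tf|\,|g|\leq\|T\|_{L^r\to L^r}\|f\|_r\|g\|_{r'}\leq\|T\|_{L^r\to L^r}\,|R|\,\langle f\rangle_{r,R}\langle g\rangle_{s,R}.
\]

The maximal function over $\mathcal{R}_V$ is sublinear and $V$-invariant. It is non-degenerate, as one sees by taking $A=[1/5,2/5]^d$, $B=[3/5,4/5]^d$ and $\phi=\one_A$. It is bounded on $L^p$ for $p>1$ because the strong maximal function is. Finally, the Zygmund subspace contains $(1,1,2)$ and is not of product type: a subspace of product type is closed under taking positive parts, whereas this one contains $(1,-1,0)$ but not $(1,0,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A2}]
Integrating the pointwise estimate against $|g|$ would give an $(r,1)$ sparse bound with constant $Cm$. This contradicts Theorem \ref{thm:A}, since $1/r+1>1$.
\end{proof}

\begin{remark}\label{rem:product}
The shape of the rectangles in $\mathcal{S}$ was used only in Lemma \ref{lem:mixed}. If $V$ is of product type, the coordinatewise maximum of two vectors of $V$ is again in $V$. Two crossing cells then fit in a rectangle of $\mathcal{R}_V$ which is no longer than necessary in any direction, and such a rectangle can pick up the large factors $\lambda^{k-j}$ in \eqref{eq:double}. Some non-degeneracy assumption on $T$ is also needed, since the identity operator commutes with all dilations and is controlled by averages over small Zygmund rectangles.
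\end{remark}

\section{Applications}

It remains to prove Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Maximal functions along surfaces}

Ricci and Stein \cite{RS} proved that $M_\gamma$ is bounded on $L^p(\R^d)$ for all $1<p<\infty$. We check the other hypotheses of Corollary \ref{cor:A1}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The operator $M_\gamma$ is sublinear and commutes with translations. If $u=(\alpha_i\cdot y)_{i=1}^d$, then
\[
\gamma(2^{y_1}t_1,\dots,2^{y_k}t_k)=\delta_u\gamma(t),
\]
so a change of variables shows that $M_\gamma$ commutes with $\delta_u$. The choice $y=(1,\dots,1)$ gives a vector of $V_\gamma$ with positive entries.

Let $A=[-1/4,1/4]^d$ and $B=[7/8,9/8]^d$. For all $t$ in a neighbourhood of $(1,\dots,1)$ and all $x\in B$ we have $x-\gamma(t)\in A$. Hence $M_\gamma\one_A>0$ on $B$, and $M_\gamma$ is non-degenerate.

Finally, suppose that $V_\gamma$ had a basis $e^1,\dots,e^p$ of nonnegative vectors with disjoint supports. We could then write
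\[
(\alpha_i\cdot y)_{i=1}^d=\sum_{l=1}^p(\beta_l\cdot y)\,e^l
\]
for some $\beta_1,\dots,\beta_p\in\R^k$. These vectors are linearly independent, because the left side runs over all of $V_\gamma$. Each $\alpha_i$ is nonzero, so it equals $e^l_i\beta_l$ for some $l$ with $e^l_i>0$. The distinct rays spanned by the $\alpha_i$ would therefore be linearly independent, contrary to our assumption. Thus $V_\gamma$ is not of product type.
\end{proof}

\subsection{Sparse bounds for indicator functions}

Let $M_{\mathrm{s}}$ be the strong maximal function on $\R^d$. We use the estimate of Solyanik \cite{Sol}, see also \cite{HP}: for every set $H$ of finite measure and every $0<\beta\leq1/2$,
\begin{equation}\label{eq:solyanik}
|\{M_{\mathrm{s}}\one_H>1-\beta\}|\leq(1+C_d\,\beta^{1/d})\,|H|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $f=\one_F$ and $g=\one_E$. Implicit constants depend only on $d$, $r$ and $s$. For integers $a,b\geq0$, let $\mathcal{F}_{a,b}$ consist of the rectangles $R\in\mathcal{B}$ with
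\[
2^{-a-1}<\frac{|F\cap R|}{|R|}\leq2^{-a},\qquad2^{-b-1}<\frac{|E\cap R|}{|R|}\leq2^{-b}.
\]
Their union $\Omega_{a,b}$ is open, and it has finite measure by the $L^2$ boundedness of $M_{\mathrm{s}}$. For almost every $x\in E$, every neighbourhood of $x$ meets $E$ in a set of positive measure. Hence
\[
\int_EM_{\mathcal{B}}\one_F\leq\sum_{a,b\geq0}2^{-a}|E\cap\Omega_{a,b}|.
\]

The set $H=\Omega_{a,b}\setminus E$ has density greater than $1-2^{1-b}$ in each rectangle of $\mathcal{F}_{a,b}$. For $b\geq2$, estimate \eqref{eq:solyanik} therefore gives
\[
|E\cap\Omega_{a,b}|=|\Omega_{a,b}|-|H|\lesssim2^{-b/d}|\Omega_{a,b}|,
\]
and the same bound is trivial for $b\leq1$. Since $r>1$ and $s>d$, we conclude that
\begin{equation}\label{eq:sup}
\int_EM_{\mathcal{B}}\one_F\lesssim\sum_{a,b\geq0}2^{-a-b/d}|\Omega_{a,b}|\lesssim\sup_{a,b\geq0}2^{-a/r-b/s}|\Omega_{a,b}|.
\end{equation}

Fix $a$ and $b$, and take finitely many rectangles of $\mathcal{F}_{a,b}$ which cover at least half of $\Omega_{a,b}$. We apply the selection procedure of C\'ordoba and Fefferman \cite{CF}: go through the rectangles in any order, and keep one if at most half of it is covered by those already kept. The resulting collection $\mathcal{S}$ is $1/2$-sparse. If $U$ is its union, all the rectangles we started with lie in $\{M_{\mathrm{s}}\one_U>1/2\}$. So $|\Omega_{a,b}|\lesssim|U|\leq\sum_{R\in\mathcal{S}}|R|$, and consequently
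\[
2^{-a/r-b/s}|\Omega_{a,b}|\lesssim\Lambda^{r,s}_{\mathcal{S}}(\one_F,\one_E).
\]
Inserting this into \eqref{eq:sup} completes the proof.
\end{proof}

\appendix

\section{Subspaces which are not of product type}

We prove here the fact used in \eqref{eq:cv}. It rests on standard properties of vectors of minimal support.

\begin{lemma}\label{lem:algebra}
If $V\subset\R^d$ is not of product type, then, after a permutation of the coordinates, there are $c\in V^\perp$ and $v\in V$ such that $c_1,c_2>0$, $c_1v_1=-1$, $c_2v_2=1$, and $v_i=0$ for every $i\geq3$ with $c_i\neq0$.
\end{lemma}

\begin{proof}
Call a nonzero vector of $V^\perp$ \emph{minimal} if no nonzero vector of $V^\perp$ has strictly smaller support. The support of any nonzero $w\in V^\perp$ contains that of a minimal vector, and subtracting a suitable multiple of this vector shrinks the support of $w$. By induction, the minimal vectors span $V^\perp$. The same subtraction shows that, if $c$ is minimal, every vector of $V^\perp$ supported in the support of $c$ is a multiple of $c$.

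Suppose that no minimal vector has two nonzero entries of the same sign. Then $V$ is defined by equations of the forms $u_i=0$ and $u_i=au_k$ with $a>0$. Join $i$ and $k$ whenever an equation of the second form occurs. The system splits over the connected components of this graph. On each component, the solutions are either zero or the multiples of one vector with positive entries. So $V$ is of product type, contrary to our assumption.

After a change of sign and a permutation, there is therefore a minimal vector $c$ with $c_1,c_2>0$. Let $S$ be its support. The orthogonal complement in $\R^S$ of the coordinate projection of $V$ consists of the vectors of $V^\perp$ supported in $S$, that is, of the multiples of $c$. The projection of $V$ is thus the whole hyperplane orthogonal to $c$ in $\R^S$. This hyperplane contains the vector whose first two entries are $-1/c_1$ and $1/c_2$ and whose other entries vanish. Any $v\in V$ which projects onto it has the required properties.
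\end{proof}

\end{document}
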